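\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Fact,sibling=theorem]{fact}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\TV}{\mathrm{TV}}

\title{A Short Proof of $k$-wise Independence for Random Reversible Circuits via Entropy on the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gretta, He, and Pelecanos that
$\wt{O}(nk\cdot\log(1/\varepsilon))$ random $3$-bit reversible gates on $n$ wires yield an
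$\varepsilon$-approximately $k$-wise independent permutation. The proof gives the explicit bound
$O(nk\log^3(nk)\cdot\log(1/\varepsilon))$. It works by comparing the entropy gained from one random
gate with the entropy gained from rerandomizing one bit of the cube $\{0,1\}^{k\times n}$.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

We study how many random gates a reversible circuit needs before it acts like a random permutation
on any $k$ inputs. The question goes back to Gowers~\cite{Gow96}, who had the security of block
ciphers in mind.

\begin{definition}[Approximate $k$-wise independence]
A random permutation $\bm{f}$ of $\{0,1\}^n$ is \emph{$\varepsilon$-approximately $k$-wise
independent} if, whichever distinct inputs $x_1,\dots,x_k$ are fixed, the tuple
$(\bm{f}(x_1),\dots,\bm{f}(x_k))$ is within total variation distance $\varepsilon$ of a uniformly
random tuple of $k$ distinct strings.
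\end{definition}

The gates we use are the \emph{width-$2$} gates, which add a Boolean function of two wires to a
third wire (Definition~\ref{def:gate}). Gowers showed that $\mathrm{poly}(n,k,\log(1/\varepsilon))$
random gates are enough. Hoory, Magen, Myers, and Rackoff~\cite{HMMR05} lowered the polynomial, and
Brodsky and Hoory~\cite{BH08} reached $\wt{O}(n^2k^2\log(1/\varepsilon))$ for $k\le 2^{n/50}$. Sharper
spectral gaps were later found by He and O'Donnell~\cite{HO24} and by Chen et al.~\cite{CHH24}. The
latter work, which allows arbitrary $3$-bit gates, gives $\wt{O}(n^2k+n\log(1/\varepsilon))$ for $k$ up
to $2^{\Omega(n)}$.

The bound $\wt{O}(nk\cdot\log(1/\varepsilon))$ is due to Gretta, He, and Pelecanos~\cite{GHP25}, and we
know of no proof other than theirs. They establish a log-Sobolev inequality for a chain on colorings
of a clique by the martingale method of~\cite{LY98,Sal20}. They transfer it to a second coloring
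chain, then to a product chain on ``generic'' states, then to the circuit chain restricted to generic
states, and finally they remove the restriction. The last two steps are imported from~\cite{BH08}.
They rely on a delicate multicommodity flow, whose paths must stay generic, and on a mixing theorem of
Chung and Graham~\cite{CG97}.

In this paper we prove the same theorem without coloring chains, restricted chains, or flows. The
only results we quote are textbook facts about entropy and total variation distance. The proof is
completed in Section~\ref{sec:isolation}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $n\ge3$,
$1\le k\le 2^{n/50}$, and $0<\varepsilon\le 1/2$. A circuit on $n$ wires made of at least
$Cnk\log^3(nk)\cdot\log(1/\varepsilon)$ independent random width-$2$ gates computes an
$\varepsilon$-approximately $k$-wise independent permutation.
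\end{restatable}

The same proof covers every $k\le 2^{n/4}/(16n)$. We note that~\cite{GHP25} also contains a
separate result, a log-Sobolev inequality that gives pointwise convergence after $\wt{O}(n^3k)$ gates.
We do not reprove that result here.

\subsection{Proof overview}

Write the images of the $k$ inputs as the rows of a $k\times n$ matrix, and regard its law as a
distribution on the \emph{whole} cube $\{0,1\}^{k\times n}$. We show that its entropy rises to within
$1/8$ of the maximum. There are three steps.

First, the missing entropy is at most the sum, over the $nk$ entries, of the squared Hellinger
distance by which flipping that entry moves the distribution. In the other direction, a random gate
gains entropy at least proportional to the squared distance by which it moves the distribution. So it
is enough to simulate flips by gates.

Second, a word of $4m$ gates can flip a given bit in all rows that agree with row $r$ on $m$ given
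columns. If no other row agrees with row $r$ there, the word flips a single entry. If some other row
does, we make no attempt at a simulation, and we add the probability of this event as an error term.

Third, for $m=O(\log(nk))$ random columns, the error term is small at every time after the first
$\wt{O}(n)$ gates. This concerns only the Hamming distance between two rows, which is a
birth-and-death chain.

Most of these ingredients have a history. The word of gates is the multiply controlled NOT of Barenco
et al.~\cite{BBC95}. Using it to address one row, after a burn-in that separates the rows, is an idea
of Brodsky and Hoory~\cite{BH08}; our word is essentially the easier of their two types of path.
Tracking entropy instead of variance in this problem is the idea of~\cite{GHP25}. The two inequalities
of the first step are versions of results of Gross~\cite{Gro75} and Miclo~\cite{Mic97}. For the
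related walk by linear gates, Ben-Hamou~\cite{Ben25} passes to the ambient cube of all matrices, and
Pillai and Smith~\cite{PS26} combine this with a burn-in and with entropy decay for a chain killed
outside a good set.

The simplification comes from the error term in the second step. It is evaluated under the true law
of the chain at a single time. Thus we never restrict or kill the chain, and our words are free to
pass through bad states. This removes the harder type of path in~\cite{BH08}, and it lets the cube
take the place of the coloring chains in~\cite{GHP25}.

\section{Preliminaries}

\paragraph{Notation.} Random objects are set in boldface. Let $\Omega=\{0,1\}^{k\times n}$, and let
$\Theta\subseteq\Omega$ consist of the matrices with distinct rows. Columns are also called
\emph{wires}. For $r\in[k]$ and $i\in[n]$, the map $\flip_{r,i}:\Omega\to\Omega$ complements the
entry $(r,i)$.

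\begin{definition}[Width-$2$ gates]\label{def:gate}
Given a \emph{target} $i\in[n]$, \emph{controls} $j,j'\in[n]\setminus\{i\}$, and a function
$h:\{0,1\}^2\to\{0,1\}$, the gate $g_{i,j,j',h}$ acts on $y\in\{0,1\}^n$ by replacing $y_i$ with
$y_i\oplus h(y_j,y_{j'})$. It acts on $\Omega$ row by row. A \emph{random gate} has a uniform target,
uniform controls, and an independent uniform choice among the $16$ functions $h$.
\end{definition}

Every gate is an involution. The controls are required to be distinct in~\cite{BH08}, while the
definition in~\cite{GHP25} lets them coincide. Our proof applies to both conventions. Under either
one, the three wires of a random gate are distinct with probability at least $1/2$, and given this
they form a uniform triple of distinct wires.

\subsection{Entropy and mixing time}

Let $H$ denote Shannon entropy, with natural logarithms. We use its concavity, the chain rule, and the
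fact that conditioning does not increase it~\cite{CT06}.

\begin{definition}[Entropy deficit]
The \emph{deficit} of a distribution $\mu$ on $\Omega$ is $D(\mu):=nk\ln2-H(\mu)$.
\end{definition}

If $\mu$ is supported on $\Theta$ and $\pi$ is uniform on $\Theta$, then the relative entropy of $\mu$
with respect to $\pi$ is $\ln|\Theta|-H(\mu)\le D(\mu)$. Pinsker's inequality~\cite{CT06} therefore gives
\begin{equation}\label{eq:pinsker}
  \|\mu-\pi\|_{\TV}\le\sqrt{D(\mu)/2}.
\end{equation}

\begin{fact}[{\cite[Sections 4.4 and 4.5]{LP17}}]\label{fact:amplify}
Suppose that after $T$ steps, from every starting state, a finite Markov chain is within total
variation distance $1/4$ of a stationary distribution $\pi$. Then for every integer $\ell\ge1$ it is
within $2^{-\ell}$ of $\pi$ at all times $t\ge\ell T$.
\end{fact}

\subsection{Displacement}

\begin{definition}[Displacement and energy]
Let $\mu$ be a distribution on $\Omega$. The \emph{displacement} of $\mu$ by a permutation $\rho$ of
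$\Omega$ is
\[
  d_\mu(\rho):=\bigl\|\sqrt\mu-\sqrt\mu\circ\rho\bigr\|_2
  =\Bigl(\sum_{x\in\Omega}\bigl(\sqrt{\mu(x)}-\sqrt{\mu(\rho x)}\bigr)^2\Bigr)^{1/2}.
\]
The \emph{energy} of $\mu$ is $\cE(\mu):=\Ex[d_\mu(\bm{g})^2]$, where $\bm{g}$ is a random gate.
\end{definition}

Composing with a permutation preserves the $\ell^2$ norm, so the triangle inequality gives
$d_\mu(\rho\rho')\le d_\mu(\rho)+d_\mu(\rho')$. By Cauchy--Schwarz,
\begin{equation}\label{eq:word}
  d_\mu(\rho_1\cdots\rho_s)^2\le s\sum_{\ell=1}^{s}d_\mu(\rho_\ell)^2 .
\end{equation}
This is the inequality behind the comparison method for groups~\cite{DSC93}, and it is all that we
need from that method.

\section{The Markov chain}

\begin{definition}[Circuit chain]
Fix any $\bm{X}_0=x\in\Theta$, and obtain $\bm{X}_{t+1}$ by applying a fresh random gate to $\bm{X}_t$.
We write $\mu_t$ for the law of $\bm{X}_t$, regarded as a distribution on $\Omega$.
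\end{definition}

Each gate permutes $\Theta$, so $\mu_t$ is supported on $\Theta$ and the uniform distribution $\pi$ on
$\Theta$ is stationary. Theorem~\ref{thm:main} asks for a bound on $\|\mu_t-\pi\|_{\TV}$ that is uniform
in the starting matrix.

\begin{definition}[Isolation]
A set $S$ of wires \emph{isolates} row $r$ of a matrix if no other row agrees with row $r$ on all of
$S$. For a distribution $\mu$ on $\Omega$, put
\[
  \delta_m(\mu):=\max_{r\in[k]}\ \Pr[\bm{S}\text{ does not isolate row $r$ of }\bm{X}],
\]
where $\bm{X}\sim\mu$ and $\bm{S}$ is an independent uniform set of $m$ wires.
\end{definition}

The next inequality drives the argument. We deduce it here from three lemmas, which are proved in
Sections~\ref{sec:entropy} and~\ref{sec:flips}.

\begin{theorem}\label{thm:step}
For every integer $1\le m\le(n-1)/2$ and every $t\ge0$,
\[
  D(\mu_t)\le 2048\,nkm^2\bigl(D(\mu_t)-D(\mu_{t+1})\bigr)+2nk\,\delta_m(\mu_t).
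\]
\end{theorem}
\begin{proof}
We have
\begin{align*}
  D(\mu_t)&\le\sum_{r,i}d_{\mu_t}(\flip_{r,i})^2 &&\text{(Lemma~\ref{lem:cube})}\\
  &\le 512\,nkm^2\,\cE(\mu_t)+2nk\,\delta_m(\mu_t) &&\text{(Lemma~\ref{lem:compare})}\\
  &\le 2048\,nkm^2\bigl(D(\mu_t)-D(\mu_{t+1})\bigr)+2nk\,\delta_m(\mu_t)
     &&\text{(Lemma~\ref{lem:gain}).}\qedhere
\end{align*}
\end{proof}

\section{Two Entropy Inequalities}\label{sec:entropy}

Both inequalities of this section come from the standard equivalence of the Jensen--Shannon
divergence and the squared Hellinger distance (see, e.g.,~\cite{Top00}).

\begin{lemma}\label{lem:twopoint}
For every distribution $\mu$ on $\Omega$ and every permutation $\rho$ of $\Omega$,
\[
  \tfrac14\,d_\mu(\rho)^2\le H\Bigl(\frac{\mu+\mu\circ\rho}{2}\Bigr)-H(\mu)\le d_\mu(\rho)^2 .
\]
\end{lemma}
\begin{proof}
For each $x$, write $\mu(x)=a(1+u)$ and $\mu(\rho x)=a(1-u)$ with $a\ge0$ and $|u|\le1$. Since
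$H(\mu)=H(\mu\circ\rho)$, the middle expression is the sum over $x$ of
\[
  \frac a2\bigl((1+u)\ln(1+u)+(1-u)\ln(1-u)\bigr)=a\sum_{\ell\ge1}\frac{u^{2\ell}}{2\ell(2\ell-1)}
  \in\bigl[\tfrac12au^2,\ au^2\bigr].
\]
The corresponding term of $d_\mu(\rho)^2$ is $2a\bigl(1-\sqrt{1-u^2}\bigr)\in[au^2,\,2au^2]$.
\end{proof}

The first consequence is the log-Sobolev inequality for the cube~\cite{Gro75}, up to a constant.

\begin{lemma}\label{lem:cube}
Every distribution $\mu$ on $\Omega$ satisfies $D(\mu)\le\sum_{r,i}d_\mu(\flip_{r,i})^2$.
\end{lemma}
\begin{proof}
Let $\bm{X}\sim\mu$. For a position $e=(r,i)$, let $\bm{X}_{-e}$ list the entries in all other
positions. The chain rule gives $H(\bm{X})\ge\sum_eH(\bm{X}_e\mid\bm{X}_{-e})$, and hence
\[
  D(\mu)\le\sum_e\bigl(\ln2+H(\bm{X}_{-e})-H(\bm{X})\bigr).
\]
Now $\ln2+H(\bm{X}_{-e})$ is the entropy of $\bm{X}$ after entry $e$ is replaced by a fresh uniform
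bit. That matrix has law $(\mu+\mu\circ\flip_e)/2$, so the upper bound in Lemma~\ref{lem:twopoint}
applies to each term.
\end{proof}

The second consequence bounds the progress made by one gate, as in~\cite{Mic97}.

\begin{lemma}\label{lem:gain}
For every $t\ge0$ we have $D(\mu_t)-D(\mu_{t+1})\ge\frac14\,\cE(\mu_t)$.
\end{lemma}
\begin{proof}
Let $\bm{g}$ and $\bm{g}'$ be random gates that share their target and controls but have independent
functions $\bm{h}$ and $\bm{h}'$. Their product has function $\bm{h}\oplus\bm{h}'$, so it is a random
gate too. Hence $\mu_{t+1}=\Ex[\mu_t\circ\bm{g}']=\Ex[\mu_t\circ\bm{g}\circ\bm{g}']$, and averaging the
two expressions gives
\[
  \mu_{t+1}=\Ex\Bigl[\frac{\mu_t+\mu_t\circ\bm{g}}{2}\circ\bm{g}'\Bigr].
\]
Entropy is concave and invariant under permutations. With the lower bound in
Lemma~\ref{lem:twopoint}, this yields
$H(\mu_{t+1})\ge\Ex\bigl[H\bigl(\frac{\mu_t+\mu_t\circ\bm{g}}{2}\bigr)\bigr]\ge H(\mu_t)+\frac14\cE(\mu_t)$.
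\end{proof}

\section{From Single Flips to Random Gates}\label{sec:flips}

We now simulate a flip by a short word of gates.

\begin{lemma}\label{lem:compare}
For every distribution $\mu$ on $\Omega$, every integer $1\le m\le(n-1)/2$, and every $r\in[k]$,
\[
  \frac1n\sum_{i\in[n]}d_\mu(\flip_{r,i})^2\le512\,m^2\,\cE(\mu)+2\,\delta_m(\mu).
\]
\end{lemma}
\begin{proof}
Fix distinct wires $s_0,s_1,\dots,s_m$ and $c_1,\dots,c_m$, and let $S=\{c_1,\dots,c_m\}$. We will
average over this choice at the end.

\paragraph{The word.} For a row $y$ of a matrix $x$, let $b_\ell$ be $1$ if $y_{c_\ell}=x_{r,c_\ell}$
and $0$ otherwise. Define maps $\sigma_0,\dots,\sigma_m$ on $\Omega$ by performing the following in
every row:
\[
  \sigma_0:\ y_{s_0}\leftarrow y_{s_0}\oplus1,
  \qquad\qquad
  \sigma_\ell:\ y_{s_\ell}\leftarrow y_{s_\ell}\oplus b_\ell\,y_{s_{\ell-1}}\quad(1\le\ell\le m).
\]
These maps do not alter the columns in $S$, so they do not alter the bits $b_\ell$ of any row. In
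particular they are involutions of $\Omega$. Put
\[
  \nu_0=\sigma_0,\qquad \nu_\ell=\sigma_\ell\,\nu_{\ell-1}\,\sigma_\ell,\qquad \tau=\nu_m\,\nu_{m-1}.
\]
Thus $\tau$ is a product of $(2m+1)+(2m-1)=4m$ of the maps $\sigma_\ell$.

Consider the action on the vector $(y_{s_0},\dots,y_{s_m})\in\mathbb{F}_2^{m+1}$ of one row. Here
$\nu_0$ is translation by $(1,0,\dots,0)$, and $\sigma_\ell$ is linear for $\ell\ge1$. Conjugating
translation by $v$ with a linear involution $\sigma$ gives translation by $\sigma v$. By induction,
$\nu_\ell$ is translation by
\[
  (1,\ b_1,\ b_1b_2,\ \dots,\ b_1\cdots b_\ell,\ 0,\ \dots,\ 0).
\]
So $\tau$ is translation by $(0,\dots,0,b_1\cdots b_m)$. In other words, $\tau$ flips wire $s_m$ in
exactly those rows that agree with row $r$ on $S$.

\paragraph{The error.} Let $B$ be the set of matrices in which $S$ does not isolate row $r$. Outside
$B$, the maps $\tau$ and $\flip_{r,s_m}$ coincide. For $x\in B$ we use
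$(\sqrt\alpha-\sqrt{\alpha'})^2\le\alpha+\alpha'$. Since $\flip_{r,s_m}$ permutes $B$, we obtain
\begin{equation}\label{eq:error}
  d_\mu(\flip_{r,s_m})^2\le d_\mu(\tau)^2+2\mu(B).
\end{equation}

\paragraph{The average.} Let $\ell\ge1$. For each $x$, the matrix $\sigma_\ell x$ is the image of $x$
under some gate with target $s_\ell$ and controls $s_{\ell-1},c_\ell$; only the function $h$ depends on
$x$. Comparing the sums over $x$ term by term,
\[
  d_\mu(\sigma_\ell)^2\le\sum_h d_\mu(g_{s_\ell,s_{\ell-1},c_\ell,h})^2 .
\]
The same holds for $\sigma_0$ with target $s_0$ and controls $s_1,c_1$.

Now choose the $2m+1$ distinct wires uniformly at random. Each of the triples above becomes a uniform
triple of distinct wires. There are $16$ functions $h$, and a random gate has distinct wires with
probability at least $1/2$, so $\Ex[d_\mu(\bm{\sigma}_\ell)^2]\le32\,\cE(\mu)$ for all $0\le\ell\le m$.
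By~\eqref{eq:word},
\[
  \Ex[d_\mu(\bm{\tau})^2]\le(4m)^2\cdot32\,\cE(\mu)=512\,m^2\,\cE(\mu).
\]
Finally, $\bm{s}_m$ is a uniform wire and $\Ex[\mu(\bm{B})]\le\delta_m(\mu)$. Taking expectations
in~\eqref{eq:error} proves the lemma.
\end{proof}

\section{Fast Mixing via Isolated Rows}\label{sec:isolation}

It remains to control the error term in Theorem~\ref{thm:step}. The following lemma does the job for
which~\cite{BH08} appeals to~\cite{CG97}. We need only an upper bound on one probability, and this has
a direct proof.

\begin{lemma}\label{lem:isolate}
For $1\le m\le n$ there is a time $t_0=O(mn\log n)$ such that, from any starting matrix in $\Theta$,
we have $\delta_m(\mu_t)\le2n(k-1)2^{-m}$ for all $t\ge t_0$.
\end{lemma}
\begin{proof}
Fix two rows, and let $\bm{W}_t\ge1$ be their Hamming distance at time $t$. Let $a(w)$ be the
probability that a uniform set of $m$ wires misses a given set of $w$ wires. By a union bound over the
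$k-1$ other rows, it suffices to prove $\Ex[a(\bm{W}_t)]\le2n\,2^{-m}$.

\paragraph{The distance chain.} If the two rows agree on both controls of a gate, their difference is
unchanged. Otherwise $\bm{h}$ is evaluated at two different points, and their difference on the target
becomes a uniform bit. Let $q(w)$ be the probability that at least one control lies in a given set of
$w$ non-target wires, so that $q(0)=0$ and $q(w)\ge w/n$. Then $\bm{W}_t$ is a Markov chain that moves
from $w$ to $w+1$ and to $w-1$ with probabilities
\[
  p_+(w)=\frac{n-w}{2n}\,q(w)\qquad\text{and}\qquad p_-(w)=\frac{w}{2n}\,q(w-1),
\]
and otherwise stays put. It is irreducible on $\{1,\dots,n\}$. The binomial law
$\beta(w)=2^{-n}\binom nw$ on $\{0,\dots,n\}$ satisfies $\beta(w)p_+(w)=\beta(w+1)p_-(w+1)$, so it is
stationary. Let $w^*=\lfloor n/2\rfloor$ be its mode, and note that $\beta(w^*)\ge1/(n+1)$.

\paragraph{Reaching the middle.} For $1\le w<w^*$, let $T_w$ be the expected time to get from $w$ to
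$w+1$, and set $T_0=0$. Conditioning on the first step gives $p_+(w)T_w=1+p_-(w)T_{w-1}$, that is,
\[
  (n-w)\,q(w)T_w=2n+w\,q(w-1)T_{w-1}.
\]
By induction $q(w)T_w\le2n/(n-2w)$, because the right side is then at most
$2n+2nw/(n-2w)=2n(n-w)/(n-2w)$. Therefore
\[
  \sum_{1\le w<w^*}T_w\le\sum_{1\le w<w^*}\frac{2n^2}{w(n-2w)}
  =\sum_{1\le w<w^*}\Bigl(\frac{2n}{w}+\frac{4n}{n-2w}\Bigr)\le L
\]
for a positive integer $L=O(n\log n)$. By Markov's inequality, from any state in $\{1,\dots,w^*-1\}$
the chain reaches $w^*$ within $2L$ steps with probability at least $1/2$. Set $t_0=2Lm$.

\paragraph{Three cases.} Let $t\ge t_0$. The trajectory up to time $t$ does exactly one of the following.
\begin{itemize}
\item It stays below $w^*$. This has probability at most $2^{-m}$.
\item It stays above $w^*$. Then $\bm{W}_t>n/2$, so $a(\bm{W}_t)\le2^{-m}$.
\item It visits $w^*$, for the first time at some time $s\le t$. The point mass at $w^*$ is at most
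$(n+1)\beta$ pointwise, and $\beta$ is stationary. So, given $s$, the law of $\bm{W}_t$ is also at most
$(n+1)\beta$. The conditional mean of $a(\bm{W}_t)$ is thus at most
$(n+1)\sum_w\beta(w)a(w)=(n+1)2^{-m}$, since the sum is the probability that a uniform string vanishes
on $m$ random wires.
\end{itemize}
Altogether $\Ex[a(\bm{W}_t)]\le2^{-m}+(n+1)2^{-m}\le2n\,2^{-m}$.
\end{proof}

We can now finish by iterating Theorem~\ref{thm:step}.

\mainthm*

\begin{proof}
Let $m$ be the least positive integer with $2^m\ge64n^2k(k-1)$, so that $m=O(\log(nk))$. We first check
that $m\le(n-1)/2$. If $k=1$, then $m=1$ and this is clear. If $k\ge2$, then $n\ge50$, so
$16n\le2^{0.23n}$ and $k\le2^{n/50}\le2^{n/4}/(16n)$. Hence $2^m<128n^2k^2\le2^{n/2-1}$, as required.

Write $D_t=D(\mu_t)$ and $A=2048\,nkm^2$. For $t\ge t_0$, Lemma~\ref{lem:isolate} gives
$2nk\,\delta_m(\mu_t)\le4n^2k(k-1)2^{-m}\le1/16$. Theorem~\ref{thm:step} then reads
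$D_t\le A(D_t-D_{t+1})+1/16$, or equivalently
\[
  D_{t+1}-\frac1{16}\le\Bigl(1-\frac1A\Bigr)\Bigl(D_t-\frac1{16}\Bigr).
\]
Since $D_{t_0}\le nk$, we get $D_T\le1/8$ at time
\[
  T=t_0+\lceil A\ln(16nk)\rceil=O(nk\log^3(nk)).
\]
By~\eqref{eq:pinsker}, $\|\mu_T-\pi\|_{\TV}\le1/4$ for every starting matrix in $\Theta$. By
Fact~\ref{fact:amplify}, the distance is at most $\varepsilon$ at all times
$t\ge T\lceil\log_2(1/\varepsilon)\rceil$.
\end{proof}

\end{document}
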